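\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\BC}{BC}

\title{A Convexity Proof of the Ergodic Theorem for Weak Asymptotic
Pseudotrajectories of Set-valued Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many stochastic processes can be studied by comparing them, on time windows of fixed length, with the solutions of a deterministic system. Faure and Roth, extending a theorem of Bena\"im and Schreiber, showed that the empirical measures of a weak asymptotic pseudotrajectory of a set-valued dynamical system almost surely accumulate only at invariant measures. We give a short proof, based on the fact that the distance to the set of invariant measures is a convex function. The process is never lifted to path space, so there is no tightness to check and no support to identify. The uniform continuity of the paths, which is assumed in the original theorem, is not needed.
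\end{abstract}

\section{Introduction}

Let $\phi$ be a flow on a metric space $(M,d)$. Following Bena\"im and Hirsch \cite{BH}, a continuous curve $X:\R_+\to M$ is called an \emph{asymptotic pseudotrajectory} of $\phi$ when, for each $T>0$, the error
\[
\sup_{s\in[0,T]} d\big(X(t+s),\phi_s(X(t))\big)
\]
vanishes as $t\to\infty$. Bena\"im and Schreiber \cite{BS} considered random curves for which this error is only small with high conditional probability, given the past at time $t$. They called them \emph{weak asymptotic pseudotrajectories} (WAPT), and showed that their long run statistics are described by the invariant measures of $\phi$.

Bena\"im, Hofbauer and Sorin \cite{BHS} carried asymptotic pseudotrajectories over to set-valued dynamics, such as those generated by differential inclusions. The ergodic counterpart of their work is the following result, whose terms are recalled in Sections 2 and 3.

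\medskip
\noindent\textbf{Theorem A} (Faure and Roth \cite{FR}, Theorem 3.2). \emph{Let $\Phi$ be a set-valued dynamical system on a compact metric space and let $\bX$ be a WAPT for $\Phi$. With probability one, every weak$^*$ limit point of
\[
\mu_t=\frac1t\int_0^t\delta_{\bX(s)}\,ds\qquad(t\to\infty)
\]
is invariant for $\Phi$, and is supported in the Birkhoff center of $\Phi$.}
\medskip

The proof in \cite{FR} lifts $\mu_t$ to a measure on the noncompact space of all continuous paths. The lifts are shown to be tight, using the uniform continuity of $\bX$, and their limit points are shown to be shift invariant. The longest step is then to prove that these limit points are carried by solutions. It involves a sequence of neighborhoods of the solution set, a trimming of the time windows, Doob's convergence theorem and Kronecker's lemma. For stochastic approximations of differential inclusions in $\R^n$, Bianchi and R\'ios-Zertuche \cite{BR} found another route, through closed measures and Young's superposition principle. It relies on velocities, and so does not reach general WAPTs. Analogues for constant step sizes are in \cite{RS} and \cite{BHSa}. We know of no other proof of Theorem A in its full generality.

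Our proof stays among measures on $M$, and lifts only true solutions, which form a compact set. Let $\rho(\mu)$ be the distance from $\mu$ to the set of invariant measures. This set is convex, so $\rho$ is convex, and $\rho(\mu_t)$ is essentially at most the average of $\rho$ over the occupation measures of successive windows of length $T$. On each window $\bX$ is compared with a solution, for which $\rho$ is small when $T$ is large. A second moment bound shows that the comparison errors average to zero. This proves Theorem A with one hypothesis fewer.

The ingredients are classical. Lemma \ref{lem:KB} is the argument of Krylov and Bogolyubov \cite{KB}, a version of which is also used in \cite{FR}. For differential inclusions, the description of invariant measures by occupation measures of solutions is due to Artstein \cite{Art}. Occupation measures on long windows are a standard tool in the averaging of control systems \cite{GL}, and convexity is used in a comparable way for partially hyperbolic attractors in \cite[Section 5.2]{CYZ}. Centering the window errors by their conditional expectations comes from \cite{BS,FR}, and passing through perfect squares is Rajchman's device (see \cite[Theorem 5.1.2]{Chung}). What we add is the observation that, once combined through $\rho$, they make the path space analysis of $\bX$ unnecessary.

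Section 2 recalls invariant measures and the Birkhoff center. Section 3 contains the theorem, its proof and an example with jumps. The appendix reproves the classical compactness of the solution set, so that no result of \cite{FR} is used.

\section{Invariant measures of set-valued dynamical systems}

\subsection{Setting}

Throughout, $(M,d)$ is a compact metric space. After multiplying $d$ by a constant, we may assume that its diameter is at most $1$. For a compact metric space $K$, we write $\cP(K)$ for the set of Borel probability measures on $K$, which is compact and metrizable in the weak$^*$ topology. The image of a measure $\nu$ under a map $f$ is written $f^*(\nu)$.

\begin{definition}
A \emph{set-valued dynamical system} $\Phi$ on $M$ assigns a nonempty closed set $\Phi_t(x)\subset M$ to each $t\ge0$ and $x\in M$, in such a way that
\begin{itemize}
\item[a)] $\Phi_0(x)=\{x\}$;
\item[b)] $\Phi_t(\Phi_s(x))=\Phi_{t+s}(x)$;
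\item[c)] each map $t\mapsto\Phi_t(x)$ is continuous for the Hausdorff distance;
\item[d)] each map $x\mapsto\Phi_t(x)$ is upper semicontinuous.
\end{itemize}
An \emph{entire solution} is a map $\bz:\R\to M$ with $\bz(t)\in\Phi_{t-s}(\bz(s))$ whenever $s\le t$. The set of entire solutions is denoted by $S_\Phi$.
\end{definition}

We give $\mathcal C(\R,M)$ the topology of uniform convergence on compact intervals. The next fact goes back to Barbashin \cite{Bar}; see Appendix \ref{app} for a proof.

\begin{proposition}\label{prop:compact}
$S_\Phi$ is a compact subset of $\mathcal C(\R,M)$.
\end{proposition}

If $S_\Phi$ were empty, condition (iii) of Section \ref{sec:def} could not hold and there would be no WAPT. We may therefore assume that $S_\Phi\neq\emptyset$.

\subsection{The distance to the invariant measures}

The shifts $\Theta_t(\bz)=\bz(t+\cdot)$ form a continuous flow on $S_\Phi$. Put $\pi_0(\bz)=\bz(0)$.

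\begin{definition}[\cite{FR}; see also \cite{Art,MA}]
A measure $\mu\in\cP(M)$ is \emph{invariant} for $\Phi$ if $\mu=\pi_0^*(\nu)$ for some $\Theta$-invariant $\nu\in\cP(S_\Phi)$. The set of these measures is denoted by $\cP_\Phi$.
\end{definition}

A second, equivalent definition in \cite{FR} asks that $\mu$ be invariant for each relation $\Phi_t$ in the sense of Miller and Akin \cite{MA}. It follows from the one above by taking the image of $\nu$ under $\bz\mapsto(\bz(kt))_{k\in\mathbb Z}$, so our proof covers both.

The $\Theta$-invariant measures form a closed convex subset of $\cP(S_\Phi)$, nonempty by the Krylov--Bogolyubov theorem. Since $\pi_0^*$ is continuous and affine, $\cP_\Phi$ is nonempty, compact and convex. The Kantorovich--Rubinstein distance
\[
W(\mu,\mu')=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\mu'\Big| \;:\; f:M\to\R\text{ is $1$-Lipschitz}\Big\}
\]
is at most $1$ and metrizes the weak$^*$ topology of $\cP(M)$ \cite[Chapter 6]{Vil}. Set
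\[
\rho(\mu)=\min_{\mu'\in\cP_\Phi}W(\mu,\mu').
\]
The function $\rho:\cP(M)\to[0,1]$ is $1$-Lipschitz for $W$ and vanishes exactly on $\cP_\Phi$. It is also \emph{convex}, being the distance to a convex set for a metric that comes from a norm.

\subsection{Recurrence}

Let $L(\bz)$ be the set of limit points of $\bz(t)$ as $t\to+\infty$. A point $x$ is \emph{recurrent} if some $\bz\in S_\Phi$ satisfies $x=\bz(0)\in L(\bz)$. The closure of the set of recurrent points is the \emph{Birkhoff center} $\BC(\Phi)$. The following form of Poincar\'e's theorem is in \cite{FR}; we use the argument of \cite{BR}.

\begin{proposition}\label{prop:rec}
If $\mu\in\cP_\Phi$, then $\supp(\mu)\subset\BC(\Phi)$.
\end{proposition}

\begin{proof}
Write $\mu=\pi_0^*(\nu)$ with $\nu$ invariant. The function
\[
h(\bz)=d(\bz(0),L(\bz))=\liminf_{t\to\infty}d(\bz(0),\bz(t))
\]
is bounded and Borel, and $h(\Theta_n(\bz))=d(\bz(n),L(\bz))\to0$ because $M$ is compact. By dominated convergence, $\int h\,d\nu=\int h\circ\Theta_n\,d\nu\to0$. So $\bz(0)$ is recurrent for $\nu$-almost every $\bz$, and the closed set $\BC(\Phi)$ has $\mu$-measure one.
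\end{proof}

\section{The ergodic theorem}

\subsection{Weak asymptotic pseudotrajectories}\label{sec:def}

Fix a probability space $(\Omega,\cF,\PP)$ with a filtration $(\cF_t)_{t\ge0}$. In the terminology of \cite{FR}, a process $\bX:\R_+\times\Omega\to M$ is a WAPT for $\Phi$ when
\begin{itemize}
\item[(i)] almost all of its paths are uniformly continuous;
\item[(ii)] it is progressively measurable;
\item[(iii)] for all $\alpha,T>0$, almost surely,
\[
\lim_{t\to\infty}\PP\Big(\inf_{\bz\in S_\Phi}\ \sup_{s\in[0,T]}d\big(\bX(t+s),\bz(s)\big)\ge\alpha\ \Big|\ \cF_t\Big)=0 .
\]
\end{itemize}

\subsection{Limit points of the empirical measures}

For a Borel path $\by$ in $M$ and $T>0$, define its occupation measure and its mean distance to the solutions by
\[
m_T(\by)=\frac1T\int_0^T\delta_{\by(s)}\,ds,
\qquad
e_T(\by)=\inf_{\bz\in S_\Phi}\frac1T\int_0^Td\big(\by(s),\bz(s)\big)\,ds .
\]
The empirical measures of $\bX$ are $\mu_t=m_t(\bX)$.

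\begin{theorem}\label{thm:main}
Let $\bX$ be a WAPT for $\Phi$, or any process satisfying \textup{(ii)} and \textup{(iii)}. Then $\rho(\mu_t)\to0$ almost surely. Hence, almost surely, every weak$^*$ limit point $\mu$ of $(\mu_t)$ as $t\to\infty$ satisfies
\[
\mu\in\cP_\Phi\qquad\text{and}\qquad\supp(\mu)\subset\BC(\Phi).
\]
\end{theorem}

The proof uses two deterministic lemmas. The first concerns solutions, and the second transfers it to arbitrary paths.

\begin{lemma}\label{lem:KB}
The quantity $\varepsilon(T):=\sup_{\bz\in S_\Phi}\rho(m_T(\bz))$ tends to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Choose $T_n\to\infty$ and $\bz_n\in S_\Phi$ with $\rho(m_{T_n}(\bz_n))\to\limsup_{T\to\infty}\varepsilon(T)$. As $S_\Phi$ is compact, we may assume that the measures $\nu_n=\frac1{T_n}\int_0^{T_n}\delta_{\Theta_s(\bz_n)}\,ds$ converge to some $\nu\in\cP(S_\Phi)$. For $g$ continuous on $S_\Phi$ and $r\in\R$,
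\[
\Big|\int g\circ\Theta_r\,d\nu_n-\int g\,d\nu_n\Big|\le\frac{2|r|\,\|g\|_\infty}{T_n},
\]
so $\nu$ is $\Theta$-invariant. Thus $m_{T_n}(\bz_n)=\pi_0^*(\nu_n)\to\pi_0^*(\nu)\in\cP_\Phi$, and $\rho(m_{T_n}(\bz_n))\to0$.
\end{proof}

\begin{lemma}\label{lem:convex}
For every Borel path $\by:\R_+\to M$, every $T>0$, $n\ge1$ and $t\ge nT$,
\[
\rho(m_t(\by))\le\varepsilon(T)+\frac1n\sum_{i=0}^{n-1}e_T\big(\by(iT+\cdot)\big)+\Big(1-\frac{nT}{t}\Big).
\]
\end{lemma}

\begin{proof}
Put $\by_i=\by(iT+\cdot)$. For any $\bz\in S_\Phi$, the definition of $W$ gives
\[
W\big(m_T(\by_i),m_T(\bz)\big)\le\frac1T\int_0^Td\big(\by_i(s),\bz(s)\big)\,ds .
\]
Hence $\rho(m_T(\by_i))\le\varepsilon(T)+e_T(\by_i)$. Now $m_t(\by)$ is a convex combination of $m_T(\by_0),\dots,m_T(\by_{n-1})$, each with weight $T/t\le1/n$, and of one more probability measure, with weight $1-nT/t$. The claim follows since $\rho$ is convex and at most $1$.
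\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an integer $T\ge1$ and set
\[
\xi_i=e_T\big(\bX(iT+\cdot)\big),\qquad p_i=\E(\xi_i\mid\cF_{iT}),\qquad R_n=\frac1n\sum_{i=0}^{n-1}(\xi_i-p_i).
\]
The variable $\xi_i$ lies in $[0,1]$. It is $\cF_{(i+1)T}$-measurable by (ii) and Fubini's theorem, since the infimum defining $e_T$ can be taken over a countable dense subset of $S_\Phi$.

For each $\alpha>0$ we have $p_i\le\alpha+\PP(\xi_i\ge\alpha\mid\cF_{iT})$. A mean is at most a supremum, so the last term tends to $0$ almost surely by (iii). Taking $\alpha$ rational, we get $p_i\to0$ almost surely.

The martingale differences $\xi_i-p_i$ are orthogonal and bounded by $1$, so $\E(R_n^2)\le1/n$. Thus $\sum_kR_{k^2}^2$ has finite expectation, and $R_{k^2}\to0$ almost surely.

For $k^2T\le t<(k+1)^2T$, Lemma \ref{lem:convex} with $n=k^2$ gives
\begin{equation}\label{eq:bound}
\rho(\mu_t)\le\varepsilon(T)+\frac1{k^2}\sum_{i=0}^{k^2-1}p_i+R_{k^2}+\Big(1-\frac{k^2}{(k+1)^2}\Big).
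\end{equation}
Therefore $\limsup_{t\to\infty}\rho(\mu_t)\le\varepsilon(T)$ almost surely. This holds for all integers $T$ simultaneously, so $\rho(\mu_t)\to0$ almost surely by Lemma \ref{lem:KB}. As $\rho$ is continuous and vanishes only on $\cP_\Phi$, every limit point is invariant. Proposition \ref{prop:rec} gives the statement on supports.
\end{proof}

\begin{remark}
Condition (iii) served only to show that $p_i\to0$. For any progressively measurable process and any $T>0$, inequality \eqref{eq:bound} yields
\begin{equation}\label{eq:general}
\limsup_{t\to\infty}\rho(\mu_t)\le\varepsilon(T)+\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}p_i\qquad\text{almost surely}.
\end{equation}
\end{remark}

\subsection{An example with jumps}

Consider an adapted Poisson process with deterministic intensity $\lambda(t)$, whose increments after time $t$ are independent of $\cF_t$. Let $\bX$ be an adapted right-continuous process which follows an entire solution between consecutive Poisson times, and may jump anywhere in $M$ at those times. The conditional probability in (iii) is then at most $\int_t^{t+T}\lambda(s)\,ds$.

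If $\lambda(t)\to0$, Theorem \ref{thm:main} applies. When $\int_0^\infty\lambda(s)\,ds=\infty$ there are infinitely many Poisson times, so (i) may fail on every half-line $[t,\infty)$ and Theorem A does not cover the process. If instead $\lambda$ is constant, then $p_i\le\lambda T$, and \eqref{eq:general} gives
\[
\limsup_{t\to\infty}\rho(\mu_t)\le\inf_{T\in\{1,2,\dots\}}\big(\varepsilon(T)+\lambda T\big)\qquad\text{almost surely}.
\]
This bound tends to $0$ with $\lambda$.

\appendix
\section{Compactness of the solution set}\label{app}

We prove Proposition \ref{prop:compact} directly from a)--d). The overlap argument below is of a classical kind; compare Ball \cite{Ball}. We first show that
\[
w(h):=\sup\{d(x,y): x\in M,\ 0\le t\le h,\ y\in\Phi_t(x)\}
\]
tends to $0$ with $h$. Otherwise, by compactness, there are $t_n\to0$, $x_n\to x$ and $y_n\to y\ne x$ with $y_n\in\Phi_{t_n}(x_n)$. Take disjoint open sets $U\ni x$ and $V\ni y$. By a) and c), there is $\eta>0$ such that $\Phi_s(x)\subset U$ and $\Phi_s(y)\subset V$ for all $s\in[0,\eta]$. Let
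\[
G_n=\{s\in[0,\eta]:\Phi_s(x_n)\subset U\text{ and }\Phi_s(y_n)\subset V\}.
\]
The values of $\Phi$ are compact. So $G_n$ is open in $[0,\eta]$ by c), and each $s\in[0,\eta]$ lies in $G_n$ for all large $n$ by d). The Lebesgue measure of $G_n$ therefore tends to $\eta$. Since $G_n$ and $G_n-t_n$ both lie in $[-t_n,\eta]$, they meet when $n$ is large: there is an $s$ with $s\in G_n$ and $s+t_n\in G_n$. Then $\Phi_s(y_n)\subset V$, while b) gives $\Phi_s(y_n)\subset\Phi_{s+t_n}(x_n)\subset U$. This is impossible, as $\Phi_s(y_n)$ is nonempty.

All entire solutions thus share the modulus of continuity $w$, and $S_\Phi$ is relatively compact in $\mathcal C(\R,M)$ by the Arzel\`a--Ascoli theorem. It is closed because each $\Phi_t$, being upper semicontinuous with closed values, has a closed graph. \qed

\begin{thebibliography}{99}

\bibitem{Art} Z. Artstein, Invariant measures of differential inclusions applied to singular perturbations, \emph{J. Differential Equations} 152 (1999), 289--307.

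\bibitem{Ball} J. M. Ball, Measurability and continuity conditions for nonlinear evolutionary processes, \emph{Proc. Amer. Math. Soc.} 55 (1976), 353--358.

\bibitem{Bar} E. A. Barbashin, On the theory of generalized dynamical systems (in Russian), \emph{Uchen. Zap. Moskov. Gos. Univ.} 135 (1948), 110--133.

\bibitem{BH} M. Bena\"im and M. W. Hirsch, Asymptotic pseudotrajectories and chain recurrent flows, with applications, \emph{J. Dynam. Differential Equations} 8 (1996), 141--176.

\bibitem{BHS} M. Bena\"im, J. Hofbauer and S. Sorin, Stochastic approximations and differential inclusions, \emph{SIAM J. Control Optim.} 44 (2005), 328--348.

\bibitem{BS} M. Bena\"im and S. J. Schreiber, Ergodic properties of weak asymptotic pseudotrajectories for semiflows, \emph{J. Dynam. Differential Equations} 12 (2000), 579--598.

\bibitem{BHSa} P. Bianchi, W. Hachem and A. Salim, Constant step stochastic approximations involving differential inclusions: stability, long-run convergence and applications, arXiv:1612.03831.

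\bibitem{BR} P. Bianchi and R. R\'ios-Zertuche, A closed-measure approach to stochastic approximation, arXiv:2112.05482.

\bibitem{Chung} K. L. Chung, \emph{A Course in Probability Theory}, 3rd ed., Academic Press, 2001.

\bibitem{CYZ} S. Crovisier, D. Yang and J. Zhang, Empirical measures of partially hyperbolic attractors, arXiv:1811.12472.

\bibitem{FR} M. Faure and G. Roth, Ergodic properties of weak asymptotic pseudotrajectories for set-valued dynamical systems, \emph{Stoch. Dyn.} 13 (2013). Numbering as in arXiv:1101.2154.

\bibitem{GL} V. Gaitsgory and A. Leizarowitz, Limit occupational measures set for a control system and averaging of singularly perturbed control systems, \emph{J. Math. Anal. Appl.} 233 (1999), 461--475.

\bibitem{KB} N. Kryloff and N. Bogoliouboff, La th\'eorie g\'en\'erale de la mesure dans son application \`a l'\'etude des syst\`emes dynamiques de la m\'ecanique non lin\'eaire, \emph{Ann. of Math.} 38 (1937), 65--113.

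\bibitem{MA} W. Miller and E. Akin, Invariant measures for set-valued dynamical systems, \emph{Trans. Amer. Math. Soc.} 351 (1999), 1203--1225.

\bibitem{RS} G. Roth and W. H. Sandholm, Stochastic approximations with constant step size and differential inclusions, \emph{SIAM J. Control Optim.} 51 (2013), 525--555.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
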